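\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbf Z}
\def\QQ{\mathbf Q}
\def\RR{\mathbf R}
\def\CC{\mathbf C}
\def\GG{\mathbf G}
\def\HH{\mathbf H}
\def\UU{\mathbf U}
\def\Sone{\mathbf S^1}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\la{\lambda}
\def\Ab{{\rm Ab}}
\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\Prof}{Prof}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\step}[1]{\par\medskip$\bullet$ {\it #1 step.}}

\begin{document}

\title[Bohr compactifications via determinants]
{Bohr compactifications of arithmetic groups via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Bekka determined the Bohr compactification of a finitely generated
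nilpotent group and, in terms of a Levi decomposition, that of an
arithmetic group. We give a short elementary proof of these two theorems,
valid for every semi-direct product $\Delta\rtimes\La$ with $\Delta$
finitely generated and nilpotent. The point is that the determinant
attaches to each irreducible finite dimensional unitary representation of
$\Delta$ a canonical character, with which it agrees on a subgroup of
finite index. The criterion used in the proof also yields Bekka's
decomposition for simple groups, given superrigidity.
\end{abstract}
\subjclass[2020]{22D10; 22C05; 20E18}
\maketitle

\section{Introduction}

A \textbf{compactification} of a discrete group $\Ga$ is a pair $(D,b)$,
where $D$ is a compact Hausdorff group and $b:\Ga\to D$ is a homomorphism
with dense image. We say that a homomorphism $\varphi$ from $\Ga$ to a
compact group $L$ \textbf{extends} to $D$ if
$\varphi=\widetilde\varphi\circ b$ for a continuous homomorphism
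$\widetilde\varphi:D\to L$. The \textbf{Bohr compactification}
$(\Bohr(\Ga),\beta)$ is the compactification to which every such $\varphi$
extends. The \textbf{profinite completion} $(\Prof(\Ga),\alpha)$ is the
projective limit of the finite quotients of $\Ga$. We write $K_0$ for the
identity component of a compact group $K$, and $\Ga^\Ab$ for
$\Ga/[\Ga,\Ga]$.

For abelian groups, $\Bohr(\Ga)$ is given by Pontrjagin duality (see
\cite[4.C]{BH}). Groups of triangular matrices, among them the discrete
Heisenberg group, were treated by model theoretic methods in \cite{GJK}.
The structure of $\Bohr(\Ga)$ for arithmetic groups was described by Bekka
in \cite{Bekka1}. The three theorems below are his; our purpose is to
simplify the proofs of the first two.

We begin with nilpotent groups (\cite[Theorem 1]{Bekka1}).

\begin{theorem}\label{Theo-Nil}
For every finitely generated nilpotent group $\Ga$, there is an
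isomorphism of topological groups
$$\Bohr(\Ga)\cong \Bohr(\Ga^\Ab)_0\times\Prof(\Ga).$$
Its components extend the map $\Ga\to\Bohr(\Ga^\Ab)$, followed by a
projection onto $\Bohr(\Ga^\Ab)_0$, and the map $\Ga\to\Prof(\Ga)$.
\end{theorem}

Next, let $\GG=\UU\rtimes\HH$ be a Levi decomposition of a connected linear
algebraic group over $\QQ$. The arithmetic subgroups of $\GG(\QQ)$ are
commensurable to $\UU(\ZZ)\rtimes\HH(\ZZ)$, and $\UU(\ZZ)$ is finitely
generated and nilpotent (see \cite[Chap.~II]{Raghunathan}). The general
structure theorem \cite[Theorem 2]{Bekka1} is the case $\Delta=\UU(\ZZ)$,
$\La=\HH(\ZZ)$ of the following statement.

\begin{theorem}\label{Theo-Gen}
Let $\Ga=\Delta\rtimes\La$, where $\Delta$ is a finitely generated
nilpotent group and $\La$ is any group. Let $N\subset\Bohr(\Delta^\Ab)$ be
the annihilator of the group $\widehat{\Delta^\Ab}_{\La-{\rm fin}}$ of
characters of $\Delta$ with finite $\La$-orbit, and set
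$Q:=(\Bohr(\Delta^\Ab)/N)_0$. Then the actions of $\La$ on $Q$ and on
$\Prof(\Delta)$ extend to continuous actions of $\Bohr(\La)$, and
$$\Bohr(\Ga)\cong (Q\times\Prof(\Delta))\rtimes\Bohr(\La).$$
The isomorphism comes from the map $\Delta\to\Bohr(\Delta^\Ab)/N$, followed
by a $\La$-equivariant projection onto $Q$, and from the maps
$\Delta\to\Prof(\Delta)$ and $\La\to\Bohr(\La)$.
\end{theorem}

The proof of Theorem~\ref{Theo-Nil} in \cite{Bekka1} combines distortion
estimates in nilpotent groups, a lemma of Tits on embeddings into local
fields, Schur's theorem on periodic linear groups, and Clifford theory.
For Theorem~\ref{Theo-Gen}, the action of $\Bohr(\La)$ is then constructed
from compactness properties of automorphism groups. A later description of
the Bohr compactification of an arbitrary semi-direct product
\cite[Theorem A]{Bekka2} offers another route from Theorem~\ref{Theo-Nil}
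to Theorem~\ref{Theo-Gen}; it rests on Mackey's extension of irreducible
representations to projective ones.

None of these tools is needed. Our proofs of Theorems~\ref{Theo-Nil}
and~\ref{Theo-Gen} use only the Peter--Weyl theorem, Schur's lemma,
decomposition into irreducibles, and the rudiments of Pontrjagin duality.
Fix a complement $V$ of the roots of unity in the circle group. If $\sigma$
is an irreducible representation of $\Delta$ of dimension $n$, the
$V$-component of $\det\sigma$ has a unique $n$-th root $\chi_\sigma$ with
values in $V$. The image of $\chi_\sigma^{-1}\sigma$ has finite centre and
is therefore finite. This gives Theorem~\ref{Theo-Nil}. As
$\sigma\mapsto\chi_\sigma$ commutes with automorphisms of $\Delta$, it also
gives Theorem~\ref{Theo-Gen}. The action of $\Bohr(\La)$ does not have to
be constructed: it is conjugation inside $\Bohr(\Ga)$.

That $\sigma$ is the product of \emph{some} character and a representation
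with finite image is known: see Lubotzky and Magid \cite[Theorem 6.6]{LM},
\cite[\S3]{Bekka1}, and also \cite{Howe} for torsion-free groups. We prove
it from scratch, in the equivariant form just described. Normalizing
determinants is a classical device, which appears for projective
representations in the proof of \cite[Theorem B]{Bekka2}, and the splitting
of the circle is the one used in \cite[Proposition 11]{Bekka1}.

For completeness, we show that our criterion for product decompositions
also covers \cite[Theorem 3]{Bekka1}; see \cite[\S3]{LL} for earlier work
on this case. Here, as in those papers, the essential input is
superrigidity, and we claim no simplification of that input.

\begin{theorem}\label{Theo-Simple}
Let $\Ga$ be an arithmetic subgroup of a connected, simply connected,
almost $\QQ$-simple group $\GG$. Suppose that $\GG(\RR)$ is neither compact
nor locally isomorphic to $SO(m,1)\times K$ or $SU(m,1)\times K$ with $K$
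compact. Write $\GG_{\rm nc}$ for the product of those almost $\RR$-simple
factors of $\GG$ whose group of real points is not compact. Then the
natural maps induce an isomorphism
$$\Bohr(\Ga)\cong \big(\GG(\RR)/\GG_{\rm nc}(\RR)\big)\times\Prof(\Ga),$$
in which the first factor corresponds to $\Bohr(\Ga)_0$.
\end{theorem}

The non-compactness of $\GG(\RR)$ is implicit in \cite{Bekka1}; without it,
$\Ga$ is finite.

Section~\ref{S:Prel} contains the criterion and a description of the group
$Q$. Theorems~\ref{Theo-Nil}, \ref{Theo-Gen} and \ref{Theo-Simple} are
proved in Sections~\ref{S:Nil}, \ref{S:Gen} and \ref{S:Simple}, and
Section~\ref{S:Ex} gives three examples.

\section{Some preliminaries}\label{S:Prel}

A \emph{representation} is a homomorphism to some $U(n)$, assumed
continuous if the source is a compact group, and a \emph{character} is a
homomorphism to the circle $\Sone$. By the Peter--Weyl theorem, the
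irreducible representations of a compact group separate its points. Note
that a homomorphism into a closed subgroup of a product of compact groups
extends to a given compactification as soon as all its coordinates do.

\subsection{A criterion for product decompositions}

\begin{proposition}\label{Prop-Crit}
Let $(D,b)$ and $(C,c)$ be compactifications of a group $\Delta$, with $C$
connected. Suppose that:
\begin{itemize}
\item[(a)] $c$ and all homomorphisms from $\Delta$ to finite groups extend
to $D$;
\item[(b)] the points of $D$ are separated by representations $\pi$ such
that $\pi\circ b$ agrees with $\tau\circ c$ on a subgroup of finite index
of $\Delta$, for some representation $\tau$ of $C$.
\end{itemize}
Then $(c,\alpha):\Delta\to C\times\Prof(\Delta)$ extends to an isomorphism
of topological groups $D\to C\times\Prof(\Delta)$.
\end{proposition}

\begin{proof}
By (a), $(c,\alpha)$ has an extension $f=(\widetilde c,\widetilde\alpha)$
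to $D$. As $D$ is compact, it suffices to show that $f$ has dense image and
trivial kernel.

Let $\Delta'$ be a normal subgroup of finite index of $\Delta$. The closure
of $c(\Delta')$ has finite index in $C$; so it is open, and equals $C$ by
connectedness. Thus every coset of $\Delta'$ has dense image in $C$. Since
this holds for all $\Delta'$, the image of $(c,\alpha)$ is dense.

Let $x\in\ker f$. Take $\pi$ and $\tau$ as in (b), with
$\pi\circ b=\tau\circ c$ on a subgroup $\Delta'$ of finite index, which we
may assume to be normal. The kernel $D'$ of
$D\to\Prof(\Delta)\to\Delta/\Delta'$ is open and contains $x$, so $x$ lies
in the closure of $D'\cap b(\Delta)=b(\Delta')$. By continuity,
$\pi(x)=\tau(\widetilde c(x))=I$. Hence $x=e$.
\end{proof}

\subsection{Characters and the group $Q$}\label{SS:Char}

The group $\mu$ of roots of unity is divisible, hence a direct factor of
the abstract group $\Sone$. We fix a decomposition
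$$\Sone=\mu\times V.$$
Since $V\cong\Sone/\mu$ is torsion-free and divisible, each of its elements
has exactly one $n$-th root in $V$, for every $n\geq1$.

Let $\La$ act by automorphisms on a finitely generated group $\Delta$. For
any group $L$, it acts on $\Hom(\Delta,L)$ by
$(\la\cdot\varphi)(\delta)=\varphi(\la^{-1}\delta\la)$. Both factors of
$$\widehat{\Delta^\Ab}=\Hom(\Delta,\mu)\times\Hom(\Delta,V)$$
are $\La$-invariant. By finite generation, $\Hom(\Delta,L)$ is finite when
$L$ is finite, and every element of $\Hom(\Delta,\mu)$ has finite image;
such an element therefore has a finite orbit. So
$$\widehat{\Delta^\Ab}_{\La-{\rm fin}}=\Hom(\Delta,\mu)\times X,$$
where
$$X:=\{\chi\in\Hom(\Delta,V)\ :\ \La\cdot\chi\ \text{is finite}\}.$$

We give all these groups of characters the discrete topology. Then
$\Bohr(\Delta^\Ab)$ is the dual group of $\widehat{\Delta^\Ab}$, the map
from $\Delta$ being evaluation (\cite[4.C]{BH}). By duality (see
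\cite[\S24]{HR}),
$$\Bohr(\Delta^\Ab)/N=P\times\widehat X,$$
where $P$, the dual of the torsion group $\Hom(\Delta,\mu)$, is profinite,
and $\widehat X$, the dual of a torsion-free group, is connected. Hence
$Q=\widehat X$. The projection onto $Q$ along $P$ is $\La$-equivariant;
this is the projection meant in Theorems~\ref{Theo-Nil} and~\ref{Theo-Gen}.
The resulting map from $\Delta$ is
$$c:\Delta\to Q\subset(\Sone)^X,\qquad c(\delta)=(\chi(\delta))_{\chi\in X}.$$
It has dense image, as only the trivial element of $X$ annihilates
$c(\Delta)$. Every $\chi\in X$ is the composition of $c$ with a character
of $Q$, namely a coordinate.

When $\La$ is trivial, $X=\Hom(\Delta,V)$ and $Q=\Bohr(\Delta^\Ab)_0$.

\section{Proof of Theorem~\ref{Theo-Nil}}\label{S:Nil}

\subsection{Determinants of representations of nilpotent groups}

The following lemma is a textbook fact (see \cite[\S5.2]{Robinson}); we
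recall its proof.

\begin{lemma}\label{Lem-Centre}
A finitely generated nilpotent group $G$ with finite centre $Z$ is finite.
\end{lemma}

\begin{proof}
Let $S$ be a finite generating set and $Z_2/Z$ the centre of $G/Z$. An
element $x\in Z_2$ is determined modulo $Z$ by the family
$(xsx^{-1}s^{-1})_{s\in S}$, which lies in the finite set $Z^S$. So $G/Z$
has finite centre. By induction on the step of nilpotency, $G/Z$ is finite,
and so is $G$.
\end{proof}

\begin{proposition}\label{Prop-Det}
Let $\sigma:\Delta\to U(n)$ be an irreducible representation of a finitely
generated nilpotent group. There is a unique
$\chi_\sigma\in\Hom(\Delta,V)$ such that $\chi_\sigma^{-1}\sigma$ has
finite image. In particular, $\sigma$ agrees with $\chi_\sigma I$ on a
subgroup of finite index.
\end{proposition}

\begin{proof}
As $n$-th roots exist and are unique in $V$, we can write, in exactly one
way,
$$\det\sigma=\varepsilon\,\chi^n\qquad\text{with}\quad
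\varepsilon\in\Hom(\Delta,\mu),\ \chi\in\Hom(\Delta,V).$$
The representation $\rho:=\chi^{-1}\sigma$ is irreducible, and
$\det\rho=\varepsilon$ has finite image. By Schur's lemma, a central
element of $\rho(\Delta)$ is a scalar $z$, and
$z^n\in\varepsilon(\Delta)$. So $\rho(\Delta)$ has finite centre, and is
finite by Lemma~\ref{Lem-Centre}.

Conversely, if $\chi'\in\Hom(\Delta,V)$ and $\chi'^{-1}\sigma$ has finite
image, then $\chi'^{-n}\det\sigma$ takes its values in $\mu$, whence
$\chi'=\chi$.
\end{proof}

By uniqueness, $\chi_\sigma$ depends only on the equivalence class of
$\sigma$, and
\begin{equation}\label{Eq-Equiv}
\chi_{\sigma\circ a}=\chi_\sigma\circ a
\qquad\text{for every automorphism $a$ of $\Delta$.}
\end{equation}

\subsection{Proof of Theorem~\ref{Theo-Nil}}

Let $(Q,c)$ be as in Section~\ref{SS:Char}, for $\Delta=\Ga$ and $\La$
trivial. We apply Proposition~\ref{Prop-Crit} with $D=\Bohr(\Ga)$ and
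$C=Q=\Bohr(\Ga^\Ab)_0$. Condition (a) is the universal property. If $\pi$
is an irreducible representation of $D$, then $\sigma:=\pi\circ\beta$ is
irreducible by density, and agrees with $\chi_\sigma I$ on a subgroup of
finite index. As $\chi_\sigma\in X$ comes from a character of $Q$,
condition (b) holds. \qed

\begin{remark}
The choice of the projection in Theorem~\ref{Theo-Nil} is irrelevant. Any
continuous homomorphic retraction $P\times Q\to Q$ has the form
$(y,q)\mapsto qh(y)$ for a continuous homomorphism $h:P\to Q$. Since $P$ is
profinite, $\Ga\to P$ extends to a map $t:\Prof(\Ga)\to P$. Using this
retraction only composes our isomorphism with the automorphism
$(q,z)\mapsto(qh(t(z)),z)$ of $Q\times\Prof(\Ga)$.
\end{remark}

\section{Proof of Theorem~\ref{Theo-Gen}}\label{S:Gen}

Let $X$ and $c:\Delta\to Q$ be as in Section~\ref{SS:Char}. Denote by $D$
the closure of $\beta(\Delta)$ in $\Bohr(\Ga)$, and set $b:=\beta|_\Delta$.
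The first two steps verify conditions (a) and (b) of
Proposition~\ref{Prop-Crit} for $(D,b)$ and $(Q,c)$.

\step{First} We claim that a homomorphism $\varphi$ from $\Delta$ to a
compact group $L$ extends to $D$ if its $\La$-orbit $\mathcal O$ is finite.
This applies to the coordinates of $c$ and to all homomorphisms to finite
groups, so it implies (a).

Let $\Sym(\mathcal O)$ act on $L^{\mathcal O}$ by permuting coordinates.
Since $\psi(\la\delta\la^{-1})=(\la^{-1}\cdot\psi)(\delta)$, the map
$$\Ga\to L^{\mathcal O}\rtimes\Sym(\mathcal O),\qquad
\delta\la\mapsto\big((\psi(\delta))_{\psi\in\mathcal O},\
\la|_{\mathcal O}\big)$$
is a homomorphism. Its target is compact, so it extends to $\Bohr(\Ga)$.
The extension maps $D$ into the closed subgroup $L^{\mathcal O}$, and its
coordinate of index $\varphi$ on $D$ is the required extension of
$\varphi$.

\step{Second} We claim that the restrictions to $D$ of the representations
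$\pi$ of $\Bohr(\Ga)$, which separate the points of $D$, satisfy (b).

Decompose $\pi\circ b=\sigma_1\oplus\dots\oplus\sigma_k$ into irreducible
representations of $\Delta$. For $\la\in\La$, the matrix $\pi(\beta(\la))$
conjugates $\la\cdot(\pi\circ b)$ to $\pi\circ b$. So each
$\la\cdot\sigma_i$ is equivalent to some $\sigma_j$ and, by
\eqref{Eq-Equiv}, the finite set
$\{\chi_{\sigma_1},\dots,\chi_{\sigma_k}\}$ is $\La$-invariant. It is
therefore contained in $X$. By Proposition~\ref{Prop-Det}, $\pi\circ b$
agrees on a subgroup of finite index with
$\chi_{\sigma_1}I\oplus\dots\oplus\chi_{\sigma_k}I$, which is thus of the
form $\tau\circ c$ for a representation $\tau$ of $Q$.

\medskip
Proposition~\ref{Prop-Crit} now shows that $(c,\alpha)$ extends to an
isomorphism $$D\cong Q\times\Prof(\Delta).$$

\step{Third} We claim that $\Bohr(\Ga)\cong D\rtimes\Bohr(\La)$. (This is a
well-known formal fact; compare \cite[Theorem A]{Bekka2}.)

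The inclusion $\La\to\Ga$ and the quotient map $\Ga\to\La$ induce
continuous homomorphisms $s:\Bohr(\La)\to\Bohr(\Ga)$ and
$r:\Bohr(\Ga)\to\Bohr(\La)$. By density, $r\circ s$ is the identity, $D$ is
normal, and $r$ is trivial on $D$. Let $\Bohr(\La)$ act on $D$ by
conjugation through $s$. The continuous homomorphism
$$D\rtimes\Bohr(\La)\to\Bohr(\Ga),\qquad (x,y)\mapsto x\,s(y)$$
is injective, because $r(x\,s(y))=y$. It is surjective, because its image
is compact and contains $\beta(\Ga)$. This proves the claim.

\medskip
Finally, transport the action of $\Bohr(\La)$ from $D$ to
$Q\times\Prof(\Delta)$. As $c$ and $\alpha$ are $\La$-equivariant, each
$\la\in\La$ acts by the product of its natural actions on the dense
subgroup $(c,\alpha)(\Delta)$, and hence everywhere. By continuity,
$\Bohr(\La)$ preserves both factors, and its action on each extends that of
$\La$. \qed

\section{Proof of Theorem~\ref{Theo-Simple}}\label{S:Simple}

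As $\GG$ is simply connected, $\GG=\GG_{\rm nc}\times\GG_{\rm c}$ over
$\RR$, where $C:=\GG_{\rm c}(\RR)\cong\GG(\RR)/\GG_{\rm nc}(\RR)$ is
compact. Let $c:\Ga\to C$ be the projection. We use the following published
results.
\begin{itemize}
\item[(i)] The real points of a simply connected semisimple $\RR$-group
form a connected Lie group (\cite[Proposition 7.6]{PR}).
\item[(ii)] Since $\GG$ is almost $\QQ$-simple and $\GG(\RR)$ is not
compact, every arithmetic subgroup is Zariski dense in $\GG$ (Borel; see
\cite[Theorem 4.10]{PR}).
\item[(iii)] A compact subgroup of $GL_m(\RR)$ is the zero set of a family
of real polynomials (Chevalley; see \cite[Chap.~3, \S4]{OV}).
\item[(iv)] Under the hypotheses of Theorem~\ref{Theo-Simple}, every
homomorphism $\Ga\to GL_n(\CC)$ agrees on a subgroup of finite index with a
morphism of complex algebraic groups $\GG\to GL_n$
(\cite[Chap.~VIII, Theorem B]{Margulis} and, in real rank one,
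\cite{Corlette}, \cite{GS}; see \cite[Corollary 16.4.1]{Witte}).
\end{itemize}
By (ii), $c(\Ga)$ is Zariski dense in $\GG_{\rm c}$; by (iii), its closure
is $C$. So, by (i), $(C,c)$ is a connected compactification of $\Ga$.

Let $\sigma:\Ga\to U(n)$ be a representation. By (iv), it agrees on a
subgroup $\Ga'$ of finite index with a morphism $\tau:\GG\to GL_n$. The
identity $\tau(g)\tau(g)^*=I$ is polynomial in $g\in\GG(\RR)$ and holds on
$\Ga'$, so it holds on $\GG(\RR)$ by (ii). A non-compact simple Lie algebra
has no invariant inner product, and hence no non-zero homomorphism to
$\mathfrak u(n)$. So $\tau$ is trivial on the connected group
$\GG_{\rm nc}(\RR)$, and $\sigma=\tau|_C\circ c$ on $\Ga'$.
Proposition~\ref{Prop-Crit}, with $D=\Bohr(\Ga)$, gives
$\Bohr(\Ga)\cong C\times\Prof(\Ga)$. The identity component of this product
is $C$. \qed

\section{A few examples}\label{S:Ex}

Set $\Sigma:=\widehat V=\Bohr(\ZZ)_0$.
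\begin{enumerate}
\item Let $\Ga=\ZZ^n\rtimes SL_n(\ZZ)$ with $n\geq2$. A character
$\chi\in X$ is fixed by a non-trivial power of each elementary matrix, so
its values on the standard basis are roots of unity. As $V$ is
torsion-free, $X$ is trivial, and
$$\Bohr(\Ga)\cong\Prof(\ZZ^n)\rtimes\Bohr(SL_n(\ZZ)).$$

\item Let $\Ga=\ZZ^n\rtimes_A\ZZ$ for $A\in GL_n(\ZZ)$. Choose $k\geq1$
such that $\zeta^k=1$ for every eigenvalue $\zeta$ of $A$ lying in $\mu$,
and set $d:=\dim_\QQ\ker(A^k-I)$. Since $V$ is a $\QQ$-vector space,
$X\cong V^d$, and
$$\Bohr(\Ga)\cong(\Sigma^d\times\Prof(\ZZ^n))\rtimes\Bohr(\ZZ).$$
For $A=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, we have
$d=1$ and $\Ga$ is the Heisenberg group. The formula then agrees with the
decomposition $\Sigma^2\times\Prof(\Ga)$ given by Theorem~\ref{Theo-Nil}.

\item Finite generation cannot be omitted in Theorem~\ref{Theo-Nil}. Let
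$\Ga\subset U(2)$ be the nilpotent group generated by the quaternion group
of order $8$ and the scalars from $\mu$. The element $-I$ is a commutator
and lies in the divisible subgroup $\mu I$, so its images in
$\Bohr(\Ga^\Ab)$ and in $\Prof(\Ga)$ are trivial. Its image in $\Bohr(\Ga)$
is not, as $\Ga$ is a subgroup of a compact group.
\end{enumerate}

\end{document}
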